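# Schwarzian Norms of Multivalent Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all sufficiently large $p$, a locally univalent meromorphic function that is at most $p$-valent in the unit disk is shown to have Schwarzian norm at most $8p^2-2$. The bound is sharp, and its case $p=1$ is the inequality of Kraus and Nehari. The proof depends on a sharp estimate for quadratic differentials whose trajectories have bounded length.

## §1. The Kraus inequality.

A locally univalent meromorphic function $f$ in the unit disk $\mathbb D$ has *Schwarzian derivative* and *Schwarzian norm*
$$\mathcal Sf=(f''/f')'-\tfrac12(f''/f')^2,\qquad \|\mathcal Sf\|=\sup_{z\in\mathbb D}\,(1-|z|^2)^2|\mathcal Sf(z)|.$$
The basic necessary condition for univalence was found by Kraus [9] and rediscovered by Nehari [10].

**Theorem A.** *If $f$ is univalent in $\mathbb D$, then $\|\mathcal Sf\|\le6$.*

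What constant replaces 6 when $f$ may take each value $p$ times? Let $V_p$ be the class of locally univalent meromorphic functions in $\mathbb D$ that take no value more than $p$ times. It contains
$$k_p(z)=\Big(\frac{1+z}{1-z}\Big)^{2p},\qquad\text{for which}\quad \mathcal Sk_p(z)=-\frac{8p^2-2}{(1-z^2)^2}.$$

Much is known in the opposite direction, where a bound on the Schwarzian limits the valence (see [13] and [5]). In our direction, Hayman [8] proved by symmetrization that $|f'(0)|\le4p|f(0)|$ for $p$-valent functions without zeros or poles. Dubinin [6,7] found conditions on the image under which a multivalent function still obeys the bound 6. The analytic members of $V_p$ form a linear-invariant family in the sense of Pommerenke [12]. To our knowledge, the best bound for $\|\mathcal Sf\|$ in $V_p$ has not been determined for any $p>1$. We determine it for all but finitely many $p$.

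**Theorem 1.** *There is an integer $p_0$ such that for $p\ge p_0$ every $f\in V_p$ satisfies*
$$\|\mathcal Sf\|\le8p^2-2. \tag1$$
*Equality holds for $k_p$.*

Equivalently, if $p\ge p_0$, $A$ is analytic in $\mathbb D$, and $(1-|z|^2)^2|A(z)|>4p^2-1$ at a single point, then some nontrivial solution of $u''+Au=0$ has more than $p$ zeros. Our proof uses compactness and gives no value for $p_0$. We expect (1) to hold for every $p$, but we do not prove it for $1<p<p_0$.

Two consequences come from the following results of B. Schwarz [13] and Pommerenke [12], respectively.

**Theorem B.** *If $\|\mathcal Sf\|\le2(1+\lambda^2)$, then $f$ is univalent in $|z|<\tanh(\pi/2\lambda)$.*

**Theorem C.** *If $f=z+a_2z^2+\cdots$ is analytic and locally univalent in $\mathbb D$, then $|a_2|^2\le1+\frac12\|\mathcal Sf\|$.*

**Corollary.** *For $p\ge p_0$, the radius of univalence of $V_p$ lies between $\tanh\big(\pi/(2\sqrt{4p^2-2})\big)$ and $\tan(\pi/4p)$, and so equals $\pi/4p+O(p^{-3})$. The normalized analytic functions in $V_p$ satisfy $|a_2|\le2p$.*

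The upper bound holds because $k_p(\pm i\tan(\pi/4p))=-1$. We recall seeing the value $2p$ quoted for the order of Pommerenke's family, and claim no priority for the last assertion. It does not imply (1), since Theorem C cannot be reversed and does not apply to functions with poles.

If $f=g^p$, where $g$ is univalent and omits $0$ and $\infty$, then (1) follows from Theorem A, Koebe's bound $|g'(0)|\le4|g(0)|$, and the identity
$$\mathcal Sf=\mathcal Sg-\tfrac12(p^2-1)(g'/g)^2. \tag2$$
A general member of $V_p$ has no such root. In §2 and §3 we show that a function violating (1) resembles $k_p$. In §4 we find a subdomain on which it has a univalent $p$th root. In §5 we show that the rest of the disk takes more from the second term of (2) than it can add to the first.

## §2. Large Schwarzians.

We use the chain rule $\mathcal S(f\circ\varphi)=(\mathcal Sf\circ\varphi)\varphi'^2+\mathcal S\varphi$, and the fact that $\mathcal Sf=-2A$ exactly when $f$ is a quotient of independent solutions of $u''=Au$.

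An analytic function $q\not\equiv0$ in $\mathbb D$ will be regarded as a quadratic differential, with *natural parameter* $\zeta=x+iy=\int\sqrt q\,dz$. An arc free of zeros of $q$ is *vertical* if $x$ is constant on it and *horizontal* if $y$ is. A *trajectory* is a maximal vertical arc. Lengths, and gradients integrated over arcs, refer to the metric $|d\zeta|$.

Three standard facts are found in [14]. There are no closed trajectories. A horizontal arc meets a trajectory at most once. Each end of a trajectory tends either to a zero of $q$ or to $\partial\mathbb D$, so all but countably many trajectories divide $\mathbb D$ into two sides.

We call $q$ *short* if all its trajectories have length at most $\pi$, or if $q\equiv0$.

**Lemma 1.** *Let $f_n$ be locally univalent, let $\lambda_n\to\infty$, and suppose that $q_n=-\mathcal Sf_n/2\lambda_n^2\to q$ locally uniformly. Let $\gamma$ be a compact vertical arc of $q$ of length $\ell$, and let $z_n\to z^*\in\gamma$.*

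*(a) In any neighborhood of $\gamma$, the value $f_n(z_n)$ is taken at least $(\ell/\pi-o(1))\lambda_n$ times.*

*(b) Suppose also that $f_n'/(2\lambda_nf_n)\to\sqrt q$ uniformly near $z^*$. Then the level curves of $|f_n|$ through $z_n$ contain arcs which, parametrized by $(2\lambda_n)^{-1}\arg(f_n/f_n(z_n))$, converge in $C^1$ to $\gamma$ parametrized by length.*

*Proof.* The function $\int_{z_n}^z\sqrt{q_n}$ maps a neighborhood of $\gamma$ conformally onto a fixed thin rectangle about a segment of length $\ell$ of the imaginary axis. In this coordinate $\zeta$, the equation associated with $f_n$ is $u''=(\lambda^2+B_n)u$, where $\lambda=\lambda_n$ and the $B_n$ are uniformly bounded. Thus
$$u(\zeta)=u(0)\cosh\lambda\zeta+\frac{u'(0)}\lambda\sinh\lambda\zeta+\frac1\lambda\int_0^\zeta\sinh\lambda(\zeta-s)\,B_n(s)u(s)\,ds.$$
If $u(0)$ and $u'(0)/\lambda$ are bounded, the last term is $O(1/\lambda)$ for $|\operatorname{Re}\zeta|\le1/\lambda$. With $u(0)=0$ and $u'(0)=\lambda$, Rouché's theorem gives a zero near each point $k\pi i/\lambda$ of the segment. This proves (a).

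In (b), the solutions $f_n^{\pm1/2}(f_n'/f_n)^{-1/2}$ satisfy $u'(0)/\lambda u(0)\to\pm1$. Hence $f_n=f_n(z_n)e^{2\lambda\zeta}(1+o(1))$ for $|\operatorname{Re}\zeta|\le1/\lambda$, and (b) follows from Cauchy's estimate. ∎

**Lemma 2.** *There is an absolute constant $C$ with $\|\mathcal Sf\|\le Cp^2$ for $f\in V_p$. If $f_n\in V_{p_n}$ and $p_n\to\infty$, then a subsequence of $-\mathcal Sf_n/2p_n^2$ converges to a short differential.*

*Proof.* Suppose the first assertion fails. After dilating and composing with automorphisms of $\mathbb D$, we have $f_n\in V_{p_n}$ with $\|\mathcal Sf_n\|=|\mathcal Sf_n(0)|=2\lambda_n^2$ and $\lambda_n/p_n\to\infty$. A subsequence of $-\mathcal Sf_n/2\lambda_n^2$ has a limit $q$ with $|q(0)|=1$. Then Lemma 1(a) contradicts the bound on the valence. The second assertion follows from the first and Lemma 1(a). ∎

## §3. Differentials with short trajectories.

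Put $I=(-\frac\pi2,\frac\pi2)$, $\Sigma=\mathbb R\times I$, and
$$t_q(z)=\tfrac14(1-|z|^2)^2|q(z)|.$$
A *strip differential* has the form $q=\xi'^2$, where $\xi$ maps $\mathbb D$ conformally onto $\Sigma$. It is short, and $t_q=\cos^2\operatorname{Im}\xi$. Its *axis* is the geodesic on which $t_q=1$.

**Theorem 2.** *If $q$ is short, then $t_q\le1$ in $\mathbb D$. If equality holds at some point, then $q$ is a strip differential.*

Hayman's argument [8] needs a bound for the total length of each level set of $x$. Here only single trajectories are controlled, and they may branch at zeros of $q$ into many others, each of length nearly $\pi$. Lemma 3 below compensates for the branching.

Write $D_U(v)$ for the Dirichlet integral of $v$ over $U$. A *profile* is a bounded, even, nonnegative function on $I$, nonincreasing in $|y|$. If $v\ge0$ is given on vertical arcs of total length at most $\pi$, let $v^*$ be its symmetric decreasing rearrangement on $I$. The Pólya–Szegő inequality (see [2]) says that rearranging a nonnegative Lipschitz function of compact support on each vertical line of a slab does not increase its Dirichlet integral.

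For a profile $\psi=\sum\psi_k\cos ky$, with all sums over odd $k>0$, define
$$T_\psi=\sum\frac{\psi_k}ke^{-kx}\cos ky,\qquad\psi^x=-\partial_xT_\psi(x,\cdot),\qquad E(\psi)=\frac\pi2\sum\frac{\psi_k^2}k.$$
Then $E(\psi)$ is the Dirichlet integral of $T_\psi$ over the half-strip $x>0$. By the maximum principle, $\psi^x$, $T_\psi$ and $E(\psi)$ increase with $\psi$.

Each $\psi^x$ is again a profile. It suffices to check this for the indicator of $(-a,a)$, where $\psi_k=4\sin ka/\pi k$. In that case $\partial_y\psi^x=\frac2\pi(K(y+a)-K(y-a))$, where $K(s)=\sum e^{-kx}\cos ks$. The function $K$ is even, and it decreases on $[0,\pi]$ because it is a multiple of the difference of the Poisson kernels centered at $0$ and $\pi$.

Now let $v\ge0$ be continuous with compact support in $[0,a]\times\mathbb R$ and locally Lipschitz for $0<x<a$. Suppose it is positive on a set of length at most $\pi$ in each vertical line, and let $v^*(x)$ be its profile there. We expand $D(v^*-T_\psi)$, and use Green's formula and the inequalities of Pólya–Szegő and Wirtinger. This gives
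$$D(v)\ge\big[2\langle v^*(0),\psi\rangle-E(\psi)\big]-\big[2\langle v^*(a),\psi^a\rangle-E(\psi^a)\big]+\int_0^a\!\!\int_I(v^*-T_\psi)^2, \tag3$$
where $\langle\,,\rangle$ is the inner product of $L^2(I)$. Wirtinger's inequality also gives
$$2\int|v\,v_x|\,dy\le\frac\ell\pi\int|\nabla v|^2dy \tag4$$
on a vertical arc of length at most $\ell$ at whose ends $v$ vanishes.

**Lemma 3.** *If $\psi,\psi_{(1)},\dots,\psi_{(m)}$ are profiles with $\sum_j|\{\psi_{(j)}>s\}|\le|\{\psi>s\}|$ for all $s>0$, then $\sum_jE(\psi_{(j)})\le E(\psi)$.*

*Proof of lemma.* We may suppose that $m=2$ and that the distribution functions add exactly. If $2a(s)=|\{\psi>s\}|$, then $E(\psi)=\frac4\pi\iint F(a(s),a(s'))\,ds\,ds'$. Here $F$ is symmetric, and for $a\le b$,
$$F(a,b)=2\sum\frac{\sin ka\,\sin kb}{k^3}=\int_{b-a}^{b+a}\phi(s)\,ds,\qquad\phi(s)=\sum\frac{\sin ks}{k^2}.$$
So it is enough to prove that
$$F(a_1,b_1)+F(a_2,b_2)\le F(a_1+a_2,b_1+b_2)$$
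when $0\le a_j\le b_j$ and $b_1+b_2\le\pi/2$.

Since $\phi'(s)=\frac12\log\cot(s/2)$, the function $\phi$ is symmetric about $\pi/2$ and increasing on $[0,\pi/2]$. Its integral over a subinterval of $[0,\pi]$ of given length therefore increases as the center approaches $\pi/2$. The interval on the right splits into intervals of lengths $2a_1$ and $2a_2$, with centers $b_1+b_2-a_2$ and $b_1+b_2+a_1$. The first center lies in $[b_1,\pi/2]$ and the second in $[b_2,\pi-b_2]$, which proves the inequality. ∎

Let $q\not\equiv0$ be short, and let $\Delta=\{|z|<r\}$, where $r<1$ and $q\ne0$ on $\partial\Delta$. A *leaf* is a trajectory of $q|_\Delta$. Finitely many leaves end at a zero of $q$ or are tangent to $\partial\Delta$ at an end. We call these *singular* and the others *regular*. The singular leaves cut $\Delta$ into finitely many *bands*, each filled by a one-parameter family of regular leaves.

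**Lemma 4.** *Let $W\subset\Delta$ be one side of a regular leaf $\Gamma$. Let $v\ge0$ be continuous on $\overline W$, locally Lipschitz on $\overline W\setminus\overline\Gamma$, and zero on $\partial\Delta$.*

*(a) Let a horizontal arc of length $b\ge0$ lead from $\Gamma$ into $W$, and let $v^*(x)$ be the profile of $v$ on the leaf that crosses it at distance $x$ from $\Gamma$. Then for every profile $\psi$,*
$$D_W(v)\ge2\langle v^*(0),\psi\rangle-E(\psi)+\int_0^b\!\!\int_I(v^*-T_\psi)_+^2.$$

*(b) If $\ell(z)$ is the length of the trajectory of $q$ through $z$, then*
$$\int_\Gamma v^2\,dy\le\frac1\pi\iint_W\ell\,|\nabla v|^2.$$

*Proof of lemma.* We use induction on the number of bands meeting $W$. The band of $\Gamma$ meets $W$ in a set $R=\{0<x<a,\ y_1(x)<y<y_2(x)\}$. Apart from finitely many points, the side $x=a$ consists of singular leaves $A_1,\dots,A_m$, where possibly $m=0$. Beyond each $A_j$ lies another band, since a horizontal arc cannot cross a leaf twice.

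Let $\Gamma_j$ be the leaf of that band at a small distance $\tau$ from $A_j$, and unite those $A_j$ that give the same leaf. Each $\Gamma_j$ can be reached from $R$ without meeting the others. Hence the sides $W_j$ of $\Gamma_j$ not containing $R$ are disjoint subsets of $W\setminus R$. The inductive hypothesis applies to each of them.

For (a), choose $\phi\ge0$ on $\bigcup A_j$ with $\phi^*\le\psi^a$ and $\int v\phi\,dy=\langle(v|_{\bigcup A_j})^*,\psi^a\rangle$. Put $\psi_{(j)}=(\phi|_{A_j})^*$. Then $\sum E(\psi_{(j)})\le E(\psi^a)$ by Lemma 3. Transporting $\phi$ horizontally to $\Gamma_j$ and using the Hardy–Littlewood inequality, we find
$$\liminf_{\tau\to0}\,\langle(v|_{\Gamma_j})^*,\psi_{(j)}\rangle\ge\int_{A_j}v\phi\,dy.$$
If $b>a$, the horizontal arc continues into one of the $W_j$, and $T_{\psi_{(j)}}(x,y)\le T_\psi(a+x,y)$. Add (3) for $R$ to the inequalities for the pairs $W_j,\psi_{(j)}$, and let $\tau\to0$. This gives (a).

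For (b), which is a form of Carleman's inequality [3], integrate (4) over $R$ to obtain
$$\int_\Gamma v^2dy\le\frac1\pi\iint_R\ell|\nabla v|^2+\sum_j\int_{A_j}v^2dy,$$
and proceed in the same way. ∎

From now on $G=\log(1/|z|)$ and $G_0=\log|\coth(\zeta/2)|$. These are the Green functions of $\mathbb D$ and $\Sigma$ with pole at the origin.

*Proof of theorem.* By invariance we may work at $z=0$ and assume $q(0)\ne0$. Take the natural parameter with $\zeta(0)=0$, and a small square $B=\{|x|<b,\ |y|<b\}$. Choose a small real $s$ for which the leaf in $\Delta$ through $\zeta=s$ is regular.

Let $\mu$ be the uniform probability measure on $[s-i\eta,s+i\eta]$, and let $v$ be its Green potential in $\Delta$. Let $M$ and $M_0$ be its Green energies in $\Delta$ and $\Sigma$. Let $\psi=\pi/2\eta$ on $(-\eta,\eta)$ and $\psi=0$ elsewhere. Then
$$D_\Delta(v)=2\pi M,\qquad E(\psi)=\pi M_0,\qquad\langle v^*(0),\psi\rangle\ge\pi M.$$
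Apply Lemma 4(a) to both sides of the leaf. The sum of the two double integrals is then at most $2\pi(M_0-M)$. Letting $\eta\to0$, $s\to0$, and $r\to1$, we obtain
$$\iint_B(G^*-G_0)_+^2\le2\pi\log\frac2{|q(0)|^{1/2}},$$
where $G^*$ is the rearrangement of $G|_B$ on vertical lines. Thus $|q(0)|\le4$.

If $|q(0)|=4$, then $G^*\le G_0$ in $B$, and the harmonic function $H=G_0-G$ vanishes at $0$. As in Baernstein's method [1], consider $\int_{-y}^yH(x,s)\,ds$. It is harmonic, nonnegative for $y>0$, and zero for $y=0$, and its normal derivative at the origin is zero. By Hopf's lemma it vanishes identically, so $H(x,0)=0$.

Now $G(x,y)\le G_0(x,0)=G(x,0)$, whence $H_y(x,0)=0$. Therefore $H\equiv0$, so that $|z|=|\tanh(\zeta/2)|$ and $q$ is a strip differential. ∎

## §4. Nearly extremal functions.

Suppose that Theorem 1 is false. After an automorphism and a dilation, we have for an unbounded sequence of $p$ a function $f\in V_p$, meromorphic and locally univalent on $\overline{\mathbb D}$, with $|\mathcal Sf(0)|>8p^2-2$. Put $q=-\mathcal Sf/2p^2$ and $t=t_q$. Then $t(0)>1-1/4p^2$, and $t\to0$ at $\partial\mathbb D$.

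Let $\delta>0$ be a small absolute constant, to be fixed in §5. We take $p$ large in terms of $\delta$ and pass freely to subsequences. The letters $c$ and $C$ denote positive absolute constants, independent of $\delta$. The symbol $\delta'$ denotes any quantity that tends to zero with $\delta$, uniformly for large $p$.

A *chart* at $z$ is a conformal map $\xi$ of $\mathbb D$ onto $\Sigma$ with $\xi(z)=0$. In a chart we write $q\,dz^2=Q\,d\xi^2$, so that $t=|Q|\cos^2\operatorname{Im}\xi$. By Lemma 2 and Theorem 2, there is $\kappa\in(0,\delta)$ such that, for large $p$, every point with $t\ge1-\kappa$ has a chart in which
$$|Q-1|\le\delta\qquad\text{for }|\operatorname{Re}\xi|\le11,\quad|\operatorname{Im}\xi|\le\tfrac\pi2-\delta. \tag5$$

Start with $z_0=0$ and such a chart $\xi_0$. Given $z_n$ and $\xi_n$, consider the segment
$$S_n=\{\operatorname{Re}\xi_n=1,\ |\operatorname{Im}\xi_n|<1\}.$$
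If $t<1-\kappa$ on $S_n$, the chain ends. Otherwise choose $z_{n+1}\in S_n$ with $t(z_{n+1})\ge1-\kappa$, and a chart $\xi_{n+1}$ at that point satisfying (5). By (5), $\xi_n(z_{n+1})=1+\delta'$ and $(d\xi_{n+1}/d\xi_n)^2=1+\delta'$ there. After a choice of sign, $\xi_{n+1}$ is therefore close to $\xi_n-1$.

We note for later use that *if a strip differential satisfies (5), then its axis meets the segment $\operatorname{Re}\xi=1$, $|\operatorname{Im}\xi|<1$.* Indeed, the axis passes within $\delta'$ of both $\xi=0$ and $\xi=2$.

In the coordinate $w=\tanh(\xi_n/2)$,
$$G=\log\Big|\frac{1-\overline{w_n}\,w}{w-w_n}\Big|,\qquad|w_n+\tanh(n/2)|\le\delta'. \tag6$$
The estimate holds because $w_{n+1}$ is within $\delta'$ of $(w_n-a)/(1-aw_n)$, where $a=\tanh\frac12$, and this map is a strict contraction of $\{|w|\le1,\ \operatorname{Re}w\le\frac1{10}\}$. By (6), $c\le G(z_{n+1})/G(z_n)\le\frac12$ for $n\ge1$. Since $t\to0$ at the boundary, the chain is finite. We construct $z_{-1},z_{-2},\dots$ in the same way, using $\operatorname{Re}\xi_n=-1$.

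**Lemma 5.** *We can compose $f$ with a Möbius transformation so that $f(0)=1$, the function $\zeta=\frac1{2p}\log f$ is analytic in each rectangle*
$$R_n=\{|\operatorname{Re}\xi_n|\le5,\ |\operatorname{Im}\xi_n|\le\tfrac\pi2-\delta\},$$
*and $|d\zeta/d\xi_n-1|\le3\delta$ there. Moreover, $(d\zeta/d\xi_n)^2-Q\to0$ as $p\to\infty$, uniformly in $n$ and on compact subsets of the interior of the rectangle.*

*Proof.* In a chart, the equation associated with $f$ is $u''=(p^2Q+\frac14)u$. Writing $u'/u=p(1+\chi)$, we have
$$\chi'=p\big(Q-1+\tfrac1{4p^2}-2\chi-\chi^2\big).$$
As in Chuaqui, Duren, and Osgood [4, Lemma 1], we pass to the modulus along a line segment and compare with a real equation. On a segment in the rectangle (5) whose direction has argument in $[-\pi/4,\pi/4]$,
$$\frac{d|\chi|}{ds}\le p\big(2\delta-\sqrt2\,|\chi|+|\chi|^2\big)\le p\,(2\delta-0.9|\chi|)$$
as long as $|\chi|\le\frac12$. So if $|\chi(-10)|\le\frac12$, then $u\ne0$ and $|\chi|\le3\delta$ in $R_n$ and near $\xi_n=-9$.

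A change of chart multiplies $1+\chi$ by $d\xi_n/d\xi_{n+1}$ and adds $O(1/p)$. Hence $|\chi(-10)|\le\frac12$ in the next chart as well. Starting with $\chi(-10)=0$ in the leftmost chart, we obtain a solution $u_+$ with $|u_+'/pu_+-1|\le3\delta$ in every $R_n$. Starting from the right, we obtain $u_-$ with $|u_-'/pu_-+1|\le3\delta$.

Take for $f$ the multiple of $u_+/u_-$ with $f(0)=1$. The last assertion follows from the equation for $\chi$ and its counterpart for $u_-$, since $\chi'$ is locally bounded by Cauchy's estimate. ∎

We now write $x=\frac1{2p}\log|f|$ and $dy=\frac1{2p}d\arg f$ throughout $\mathbb D$. Because $f\in V_p$, *each level set of $x$ has total length at most $\pi$.*

Put $x_n=x(z_n)$, so that $x_{n+1}-x_n=1+\delta'$. Join consecutive points $z_n$ by segments in the charts, and prolong this path along the real axes of the first and last rectangles. Then $x$ increases along the path. Let $C_x$ be the component in $\mathbb D$ of the level set that crosses the path at level $x$, and let $L(x)\le\pi$ be its length. If $|x-x_n|\le4$, this level set meets $R_n$ in a single arc of length $\pi-\delta'$, the *core* of $C_x$.

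The curve $C_x$ is a crosscut of $\mathbb D$. For since $\log|f|$ has no saddle points, a closed level curve encloses exactly one zero or pole by the index theorem, and so has length $\pi/p$. We claim that
$$|\operatorname{Re}\xi_n-(x-x_n)|\le\delta'\quad\text{on }C_x,\qquad\text{if }|x-x_n|\le3. \tag7$$
Let $\Lambda(x)$ be the length, measured in the chart, of the part of $C_x$ in $\{|\operatorname{Re}\xi_n|<5\}\setminus R_n$. This set has area $20\delta$, so Schwarz's inequality gives $\int\Lambda^2dx\le20\pi\delta$. Every interval of length $\delta^{1/3}$ in $|x-x_n|\le4$ therefore contains a level with $\Lambda\le8\delta^{1/3}$. The corresponding curves join the two sides of $\Sigma$ and satisfy (7). The other curves are trapped between them.

Let $n_+$ be the first index $n\ge0$ at which either the chain ends, or $n\ge1$ and $e^{x_n}G(z_n)\notin[1,4]$. Define $n_-\le0$ similarly, using $e^{|x_n|}$, and put $X_\pm=x_{n_\pm}$.

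Then $|X_\pm|\to\infty$ with $p$. To see this, note that by Theorem 2 we may assume $q$ converges to a strip differential whose axis passes through $0$. By the remark on axes, the chain cannot end at a bounded index. For bounded $n\ge1$, Lemma 5 shows that $e^{x_n}G(z_n)$ is within $\delta'$ of $e^{x_n}G_0(x_n)$, which lies between $2$ and $2.2$.

Let $\Omega$ be the union of the curves $C_x$ with $X_--2<x<X_++2$, and let $\Omega[a,b]$ be the part where $a<x<b$. Continued along the path and then along the curves, $\zeta$ maps $\Omega$ conformally onto a domain $\{y_1(x)<y<y_2(x)\}$, with $y_2-y_1=L\le\pi$. Hence $g=e^{2\zeta}$ *is univalent in $\Omega$, and $f=g^p$ there.*

The functions $y_j$ are analytic except at finitely many levels, where $C_x$ is tangent to $\partial\mathbb D$. At such a level, each of the two one-sided limits of the neighboring curves is a level arc in $\overline{\mathbb D}$ that contains $C_x$. Its parts beyond the ends of $C_x$ will be called *edges*. They are the only parts of $\partial\Omega$ inside $\mathbb D$, apart from the two extreme levels.

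For $n_-\le n\le n_+$, formula (6) and the choice of $n_\pm$ give
$$G\ge c\,e^{-|x_n|}\cos\operatorname{Im}\xi_n\qquad\text{for }|\operatorname{Re}\xi_n|\le2.$$
The reverse inequality holds, with $C$ in place of $c$, when also $|\operatorname{Im}\xi_n|\ge1$. In view of (7), for $X_--1\le x\le X_++1$ there is therefore a number $\theta=C\delta e^{-|x|}$ such that
$$\begin{aligned}&G\le\theta\ \text{ on $C_x$ outside its core, and on the edges at level $x$};\\ &G>\theta\ \text{ on a part of $C_x$ of length }\pi-\delta'.\end{aligned} \tag8$$

Given $Y_+\in[X_+,X_++1]$ and $Y_-\in[X_--1,X_-]$, put $Z=\{Y_-<x<Y_+\}\setminus\Omega$ and
$$\mathcal E=\sum e^{-|x|}\int G\,dy,$$
summed over the edges that bound $\Omega[Y_-,Y_+]$. Put also
$$\mathcal B=D_Z(G)+\int_{Y_-}^{Y_+}(\pi-L)e^{-2|x|}dx+\sum_\pm(\pi-L(Y_\pm))e^{-2|Y_\pm|}.$$

**Lemma 6.** $\mathcal E\le C\mathcal B$.

*Proof.* From each point $P\in\mathbb D$ of an edge, follow the curve $y=\text{const}$ away from $\Omega$. Stop as soon as it reaches $\partial\mathbb D$, attains length 1, or reaches a level $Y_\pm$.

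The component of the level set through $P$ separates $\mathbb D$ and misses the connected set $\Omega$. Our curve cannot cross that component again, because $x$ is monotone along it. So the curve stays outside $\overline\Omega$. In particular, the curves running in the same direction are disjoint, and at level $x$ they occupy a length at most $\pi-L(x)$.

If the curve reaches $\partial\mathbb D$, then $G(P)\le\int|G_x|\,|dx|$, and so
$$e^{-|x(P)|}G(P)\le C\int(G_x^2+e^{-2|x|})\,|dx|.$$
If the curve has length 1, the same inequality holds by (8). If it reaches $Y_\pm$, then (8) bounds the left side by $Ce^{-2|Y_\pm|}$. Integration over $P$ completes the proof. ∎

## §5. The sharp bound.

Let $G^*(x,\cdot)$ be the rearrangement of $G$ on $C_x$, and put
$$J(x)=\int_IG^*\,|\partial_xG_0|\,dy,\qquad E_0(x)=\int_{|x|}^\infty\!\!\int_I|\nabla G_0|^2.$$
Let $U_\pm$ be the side of $C_{X_\pm}$ that does not contain the origin. We first show that a definite amount of energy is gained at each end of the chain.

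**Lemma 7.** *Along a subsequence, there are $b\in(\frac12,1)$ and $\sigma>0$, independent of $p$, with the following property. If $X=X_+$, $Y=Y_+=X+b$, and $U=U_+$, then for any choice of $Y_-$,*
$$\begin{aligned}D_U(G)-\tfrac12D_{U\cap Z}(G)&+E_0(X)-2J(X)+\delta'\mathcal E\\ &\ge e^{-2X}\Big(\sigma+c\int_X^Y(\pi-L)\,dx+c\,(\pi-L(Y))\Big).\end{aligned} \tag9$$
*The corresponding statement holds at the left end.*

*Proof.* We work in the chart $\xi=\xi_{n_+}$. We may assume that $Q$ converges to a short differential $Q_\infty$, and that $h_p=\frac12e^XG$ converges to a positive harmonic function $h$. By (6), $h=\operatorname{Re}\Psi$ for a conformal map $\Psi$ of $\Sigma$ onto the right half-plane. Furthermore $c\le h(0)\le C$, and
$$h=h(0)\big(\operatorname{Re}e^{-\xi}+\delta'\big)\qquad\text{for }\operatorname{Re}\xi\ge-2.$$
In this part of the strip, $h$ tends to zero at the boundary, including $+\infty$.

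For $0\le s\le1$, let $\Gamma_s$ be the trajectory of $Q_\infty$ containing the limit of the cores of $C_{X+s}$, and write its length as $\pi-d(s)$. By Lemmas 5 and 1(b), its compact arcs are $C^1$ limits of arcs of $C_{X+s}$. Hence $|\operatorname{Re}\xi-s|\le\delta'$ on $\Gamma_s$, and
$$\limsup_{p\to\infty}\,(\pi-L(X+s))\le d(s). \tag{10}$$
We disregard the countably many $s$ for which $\Gamma_s$ ends at a zero. Choose $b\in(\frac12,1)$ with $d(b)\le2\int_0^1d(s)\,ds$, and let $W$ be the right side of $\Gamma_b$. By (7), $W\subset U$.

The curves $C_x$ may stray into $W$, so we introduce a weight to avoid counting energy twice. Let $\omega=\frac12$ on $W\cap\{X_--1<x<Y\}$, and $\omega=1$ elsewhere. Then
$$D_U(h_p)-\tfrac12D_{U\cap Z}(h_p)\ge\iint_W\omega|\nabla h_p|^2+\iint_{\Omega[X,Y]}\omega|\nabla h_p|^2. \tag{11}$$

*The integral over $W$.* Let $P\in W$ lie on a trajectory of $Q_\infty$ of length $\ell>\pi/2$. We claim that $\omega(P)=1$ for large $p$. By Lemma 1(a), the value $f(P)$ is taken more than $p/2$ times in a fixed compact subset of $W$. If $X_--1<x(P)<Y$, it is also taken more than $p/2$ times on the middle part $|\operatorname{Im}\xi_n|\le1$ of the core of $C_{x(P)}$. These middle parts lie outside $U$ when $x(P)\le X$, and otherwise they accumulate only on $\Gamma_b$ or to its left. So $f(P)$ would be taken more than $p$ times, which proves the claim.

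Thus $\liminf\omega\ge\ell/\pi$ in $W$, with an excess $d(s)/\pi$ on $\Gamma_s$ for $b<s<1$. The function $(h-\eta)_+$, restricted to $W\cup\Gamma_b$, has compact support in $\Sigma$. Apply Lemma 4(b) to it, in the coordinate $\tanh(\xi/2)$ and with $\Delta$ large, and let $\eta\to0$. Fatou's lemma gives
$$\liminf\iint_W\omega|\nabla h_p|^2\ge\int_{\Gamma_b}h^2dy+c\int_b^1d(s)\,ds. \tag{12}$$

*The integral over $\Omega[X,Y]$.* For $0<s<b$, put
$$F_p(s)=\int_{C_{X+s}}\big(\omega|\nabla h_p|^2+2h_p\,\partial_xh_p\big)dy,\qquad F(s)=\int_{\Gamma_s}\big(|\nabla h|^2+2hh_x\big)dy.$$
We integrate the derivative of $\int_{C_x}h_p^2\,dy$ and estimate its jumps by (8). This gives
$$\iint_{\Omega[X,Y]}\omega|\nabla h_p|^2\ge\int_{C_X}h_p^2\,dy-\int_{C_Y}h_p^2\,dy+\int_0^bF_p\,ds-\delta'e^{2X}\mathcal E. \tag{13}$$

Take a long compact arc of $\Gamma_s$. On the approximating arc of $C_{X+s}$ we eventually have $\omega=1$. Each of the two remaining arcs has length at most $\pi/4$, and $h_p$ vanishes at its outer end. So $\int(\partial_yh_p)^2\ge4\int h_p^2$ on these two arcs, and their contribution to $F_p(s)$ is nonnegative. Therefore $\liminf F_p(s)\ge F(s)$. Also $F_p\ge-C$, so Fatou's lemma applies.

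By Wirtinger's inequality and (4),
$$F(s)\ge\int_{\Gamma_s}(h_x+h)^2dy\qquad\text{and}\qquad F(s)\ge c\,d(s).$$
The same division of $C_Y$ into three arcs, together with (8), gives
$$\limsup\int_{C_Y}h_p^2\,dy\le\int_{\Gamma_b}h^2dy+\delta'd(b).$$
Finally, $G_0=2\sum k^{-1}e^{-kx}\cos ky$ and $X\to\infty$. If $h_p^*$ is the profile of $h_p$ on $C_X$, it follows that
$$\int_{C_X}h_p^2\,dy+\tfrac14e^{2X}\big(E_0(X)-2J(X)\big)=\int_I(h_p^*-\cos y)^2dy+o(1).$$

*Conclusion.* Combine these estimates with (11)–(13), and absorb $\delta'd(b)$ by the choice of $b$. The left side of (9), multiplied by $\frac14e^{2X}$, then has lower limit at least
$$\sigma_0+c\int_0^1d(s)\,ds,\qquad\text{where}\quad\sigma_0=\liminf\int_I(h_p^*-\cos y)^2dy+\frac12\int_0^bF\,ds.$$
By (10), it remains only to show that $\sigma_0>0$. We may assume that the same alternative in the definition of $n_+$ occurs for every $p$.

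Suppose that $h_p(0)\notin[\frac12,2]$. Since $\int_{C_X}h_p^2\,dy=(\frac\pi2+\delta')h_p(0)^2$, the first term of $\sigma_0$ is positive.

Suppose instead that the chain ends at $n_+$. Then $t_{Q_\infty}\le1-\kappa$ on the segment $\operatorname{Re}\xi=1$, $|\operatorname{Im}\xi|<1$. By the remark on axes, $Q_\infty$ is not a strip differential. If $\int_0^bF\,ds$ were zero, then $h_x=-h$ on an open set. This would mean $d\Psi/d\zeta=-(\Psi-ia)$ for some real $a$, where $\zeta$ is the natural parameter of $Q_\infty$. Then $Q_\infty\,d\xi^2=(d\log(\Psi-ia))^2$ would be a strip differential. So the second term of $\sigma_0$ is positive. ∎

*Proof of Theorem 1.* Define $\varepsilon$ by $|\zeta'(0)|=2e^{-\varepsilon}$, so that $|g'(0)|=4e^{-\varepsilon}$. By Lemma 5, $|\varepsilon|\le\delta'$. Choose $Y_\pm$ as in Lemma 7. We first prove that
$$\mathcal E+e^{-2X_+}+e^{2X_-}\le K\varepsilon, \tag{14}$$
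where here and below $K$ denotes a positive constant independent of $p$ along our subsequence.

For large $N$, let $v=\min(G,N)$ and $T=\min(G_0,N')$. Let $v^*$ be the rearrangement of $v$ on the curves $C_x$. We can choose $N'=N+\varepsilon+o(1)$, as $N\to\infty$, so that $v^*=N$ on $\{G_0\ge N'\}$. On the rectangle $(X_-,X_+)\times I$,
$$D(T)=2\pi N'-E_0(X_+)-E_0(X_-).$$
Green's formula, applied between the levels that carry edges, gives
$$\iint\nabla v^*\cdot\nabla T\ge2\pi N-J(X_+)-J(X_-)-\delta'\mathcal E.$$
The last term accounts for the downward jumps of $J$ as $|x|$ increases. By (8), the loss of an edge lowers $G^*$ only where $|y|\ge\frac\pi2-\delta'$, and by a total amount $\int G\,dy$ over the edge. In that range $|\partial_xG_0|\le\delta'e^{-|x|}$.

Next, $v^*=0$ for $|y|>L(x)/2$, and $|\nabla G_0|=1/|\sinh\zeta|\ge e^{-|x|}$. Hence
$$D(v^*-T)\ge\int_{X_-}^{X_+}(\pi-L)e^{-2|x|}dx.$$
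By the Pólya–Szegő inequality,
$$D(v^*)\le2\pi N-D_{\mathbb D\setminus\Omega[X_-,X_+]}(G).$$
Expanding $D(v^*-T)$ and letting $N\to\infty$, we obtain
$$2\pi\varepsilon\ge D_{\mathbb D\setminus\Omega[X_-,X_+]}(G)+\sum_\pm\big(E_0(X_\pm)-2J(X_\pm)\big)+\int_{X_-}^{X_+}(\pi-L)e^{-2|x|}dx-\delta'\mathcal E.$$
Lemma 7, applied at both ends, turns this into
$$2\pi\varepsilon\ge c\,\mathcal B+\sigma\big(e^{-2X_+}+e^{2X_-}\big)-\delta'\mathcal E.$$
The constant $c$ here and the constant in Lemma 6 do not depend on $\delta$. So if $\delta$ is fixed small enough, (14) follows. In particular $\varepsilon>0$.

We now adapt the area theorem to $g$, using the Dirichlet integral in the manner of Nehari [11]. The function
$$\Phi=\zeta'(0)\coth\zeta=\frac1z+b_0+b_1z+\cdots$$
is a Möbius transform of $g$, so $\mathcal Sg(0)=-6b_1$. Choose $\alpha$ with $b_1e^{-2i\alpha}=|b_1|$, and put
$$H_1=\operatorname{Im}(e^{-i\alpha}\Phi),\qquad H_2=\operatorname{Im}(e^{-i\alpha}/z+e^{i\alpha}z).$$
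Let $\Omega_\rho=\Omega[X_-,X_+]\setminus\{|z|\le\rho\}$, with $\rho$ small. Since $\Phi$ is univalent, it maps $\Omega_\rho$ inside the curve $\Phi(|z|=\rho)$. Thus $D_{\Omega_\rho}(H_1)\le\pi/\rho^2$. Direct integration over $\rho<|z|<1$ gives the same bound for $H_2$.

Since $H_2=0$ on $\partial\mathbb D$, Green's formula gives
$$\iint_{\Omega_\rho}\nabla H_1\cdot\nabla H_2=\pi\big(\rho^{-2}+|b_1|-1\big)+\mathcal R+o(1),\qquad\rho\to0,$$
where $\mathcal R$ is the integral of $H_2\,\partial H_1/\partial n$ over the edges and the two curves $C_{X_\pm}$. Because $D_{\Omega_\rho}(H_1-H_2)\ge0$, we conclude that $|b_1|\le1+|\mathcal R|/\pi$.

On these boundary arcs, $|H_2|\le2\sinh G\le CG$ and $|\sinh\zeta|\ge ce^{|x|}$. The latter bound is clear for $|x|\ge1$, and for $|x|<1$ it holds because $|y|=\frac\pi2+\delta'$ on the edges. Also $G\le Ce^{-|X_\pm|}$ on $C_{X_\pm}$. Hence (14) gives
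$$|\mathcal R|\le C\big(\mathcal E+e^{-3X_+}+e^{3X_-}\big)\le K\varepsilon,$$
so that $|\mathcal Sg(0)|\le6+K\varepsilon$.

Finally, $e^{-2\varepsilon}\le1-\varepsilon$, since $0<\varepsilon\le\delta'$. By (2),
$$|\mathcal Sf(0)|\le6+K\varepsilon+8(p^2-1)e^{-2\varepsilon}\le8p^2-2-\big(8(p^2-1)-K\big)\varepsilon.$$
For large $p$ this contradicts the assumption $|\mathcal Sf(0)|>8p^2-2$. ∎
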